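\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title[Uniform embeddings of relatively hyperbolic groups]
{A short proof of uniform embeddability for relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dadarlat and Guentner proved that a finitely generated relatively
hyperbolic group embeds uniformly in Hilbert space precisely when its
peripheral subgroups do. We give a short proof that starts from
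Bowditch's definition. At each scale $R$ we cut the group into pieces,
each close to a single coset of a peripheral or finite subgroup, so that
a ball of radius $R$ meets $O(R)$ pieces. An explicit formula then gives
the embedding.
\end{abstract}

\maketitle

\section{Introduction}

Uniform embeddings in Hilbert space, now often called coarse embeddings,
go back to Gromov \cite{Gromov}. Much of their interest comes from the
work of Yu \cite{Yu} and of Skandalis, Tu and Yu \cite{STY}, by which a
finitely generated group admitting one satisfies the Novikov Conjecture.
A sufficient condition is Yu's Property~$A$, which for groups is
equivalent to $C^*$-exactness \cite{Ozawa-char}. For both properties one
would like to know which constructions preserve them.

In \cite{DG} Dadarlat and Guentner developed a method for gluing uniform
embeddings of subspaces, and applied it to relatively hyperbolic groups.
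The purpose of this note is to reach their conclusion by a shorter route.
We glue only once, by means of the following criterion (see
Theorem~\ref{gluing}).

\begin{mainthm}
Let $X$ be the vertex set of a connected graph, and $\PP$ an
equi-uniformly embeddable family of subsets. Suppose that there is a
constant $C$ such that, for every integer $R\geq1$, some cover of $X$ has
the following properties:
\begin{enumerate}
\item each of its members lies in a neighborhood of a member of $\PP$,
      of radius depending only on $R$;
\item a ball of radius $R$ meets at most $CR$ of its members.
\end{enumerate}
Then $X$ embeds uniformly in Hilbert space.
\end{mainthm}

The criterion combines two known ideas. Multiplying unit vectors by
cut-off functions is the device of \cite[Section~3]{DG}. That the
multiplicity may be allowed to grow with $R$ was observed, for uniformly
bounded covers, by Dranishnikov \cite{Dran}.

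Our contribution is a cover to which the criterion applies with $\PP$ a
family of cosets. A relatively hyperbolic group $\Gamma$ acts on a fine
hyperbolic graph, with a base vertex $o$. We fix a suitable finite set
$E$ of edges, and for $y\in\Gamma$ we follow a geodesic from $yo$ toward
$o$ until it first leaves $yE$. Elements that stop at the same vertex
form one piece. Since $E$ is finite, each piece stays close to a coset of
a vertex stabilizer, and one lemma about triangles bounds the
multiplicity. This proves the main theorem of \cite{DG}.

\begin{mainthm}
Suppose that the finitely generated group $\Gamma$ is hyperbolic relative
to subgroups $H_1,\dots,H_n$. For $\Gamma$ to embed uniformly in Hilbert
space it is necessary and sufficient that all of $H_1,\dots,H_n$ do.
\end{mainthm}

The original proof, which Ramras and Ramsey later axiomatized \cite{RR},
has two halves, both resting on Osin's paper \cite{Osin}. First, the
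balls of the relative Cayley graph are embedded by induction on the
radius, using finite and infinite union theorems and a consequence of
bounded coset penetration. Second, these embeddings are assembled using
Osin's theorem that the relative Cayley graph has finite asymptotic
dimension. None of these steps is needed here. Our pieces are close to
single cosets, which removes the first half, and we need only a linear
bound on the multiplicity, which removes the second. Beyond the
definition of relative hyperbolicity, the only geometric input is that
triangles in a hyperbolic graph are thin.

Other approaches give more information at greater cost. Hume \cite{Hume}
constructs embeddings with optimal compression exponent. Bartels
\cite{Bartels} uses coarse flow spaces to obtain equivariant covers of
bounded multiplicity, from which Nicas and Rosenthal \cite{NR} derive a
general permanence theorem. Closest to our geometric argument is Ozawa's
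proof of the corresponding theorem for exactness \cite{Ozawa}. It also
counts short circuits along geodesics in a fine graph, but proceeds
through an amenable action on a compactification. We recover that theorem
in Remark~\ref{exact}.

\section{Preliminaries}

All Hilbert spaces are real. A map $f$ from a metric space $X$ to a
Hilbert space is a \emph{uniform embedding} if
\begin{equation}\label{ue}
  \rho_-(d(x,y))\leq\|f(x)-f(y)\|\leq\rho_+(d(x,y))
  \qquad(x,y\in X)
\end{equation}
for some non-decreasing functions $\rho_\pm:[0,\infty)\to[0,\infty)$ that
tend to infinity. A family of spaces is \emph{equi-uniformly embeddable}
if its members admit uniform embeddings with the same $\rho_\pm$. We
write $B(x,R)$ for the closed ball, and $U(R)=\{x: d(x,U)\leq R\}$ for
the closed neighborhood of a subset $U$.

A finitely generated group carries a left-invariant word metric $d$, and
its subsets carry the restricted metric. Any two proper left-invariant
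metrics on a group bound one another in the manner of \eqref{ue}. Hence
the embeddability of a subgroup depends only on its isomorphism class.

We use the classical Gaussian kernel \cite{Schoenberg}, which was applied
to uniform embeddings in \cite{DG03}. For $a$ in a Hilbert space $\Hil$
put
\[
  \Exp(a)=\exp(-\|a\|^2/2)\bigoplus_{k\geq0}\frac{a^{\otimes k}}{\sqrt{k!}}
  \ \in\ \bigoplus_{k\geq0}\Hil^{\otimes k}.
\]
Summing the exponential series gives the first formula below. It shows
that $\Exp(a)$ is a unit vector, and the second formula follows from
$1-\exp(-s)\leq s$:
\begin{equation}\label{gauss}
\begin{gathered}
  \langle\Exp(a),\Exp(b)\rangle=\exp(-\|a-b\|^2/2),\\
  \|\Exp(a)-\Exp(b)\|\leq\|a-b\|.
\end{gathered}
\end{equation}

Graphs have no loops or multiple edges, and their edges have length one.
A \emph{circuit} is a closed path of length at least three without
repeated vertices. A graph is \emph{fine} if, for every $\ell$, each edge
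lies on only finitely many circuits of length $\ell$. A connected graph
$K$, with metric $d_K$, is \emph{hyperbolic} if its triangles are thin
\cite[Proposition~III.H.1.17]{BH}. Thus there is an integer $\delta\geq1$
such that geodesics $\alpha,\beta$ from a vertex $o$ to vertices $a,b$
satisfy
\begin{equation}\label{thin}
\begin{gathered}
  d_K(\alpha(t),\beta(t))\leq\delta\quad\text{whenever}\\
  0\leq t\leq\tfrac12\bigl(d_K(o,a)+d_K(o,b)-d_K(a,b)\bigr).
\end{gathered}
\end{equation}

\begin{definition}[{Bowditch \cite{Bowditch}}]\label{relhyp}
A group $\Gamma$ is \emph{hyperbolic relative to} $H_1,\dots,H_n$ if it
acts on a fine hyperbolic graph, with finite edge stabilizers and
finitely many orbits of edges, so that the infinite $H_i$ represent the
conjugacy classes of infinite vertex stabilizers.
\end{definition}

This is equivalent to Osin's definition, which is the one used in
\cite{DG}; see \cite[Theorem~1.1]{Hruska}. Finite members of the family
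can be discarded in either definition.

\section{Gluing along covers of linear multiplicity}

\begin{theorem}\label{gluing}
Let $X$ be the vertex set of a connected graph, with the path metric, and
let $\PP$ be an equi-uniformly embeddable family of nonempty subsets of
$X$. Suppose there is a constant $C$ such that for every integer $R\geq1$
there are a number $T\geq0$ and a cover $(U_i)_{i\in I}$ of $X$ for which
\begin{enumerate}
\item each $U_i$ is contained in $P_i(T)$ for some $P_i\in\PP$;
\item every ball $B(x,R)$ meets $U_i$ for at most $CR$ indices $i$.
\end{enumerate}
Then $X$ is uniformly embeddable.
\end{theorem}

\begin{proof}
Fix $R$, discard the empty $U_i$, and put $L=T+R$. Let $f_i$ be an
embedding of $P_i$ satisfying \eqref{ue}, with $\rho_\pm$ independent of
$i$. Extend $f_i$ to $X$ by composing it with a map that sends each point
to a nearest point of $P_i$. This map moves the points of $U_i(R)$ by at
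most $L$, so it changes distances between them by at most $2L$.

Choose $\eps>0$ with $\eps\rho_+(1+2L)\leq1/R$, and then $D_R\geq2L$ with
$\eps\rho_-(D_R-2L)\geq2$. By \eqref{gauss}, the unit vectors
$\xi_i(x)=\Exp(\eps f_i(x))$ satisfy, for $x,y\in U_i(R)$,
\begin{align}
  \|\xi_i(x)-\xi_i(y)\|&\leq1/R
      &&\text{if } d(x,y)\leq1,\label{near}\\
  |\langle\xi_i(x),\xi_i(y)\rangle|&\leq1/2
      &&\text{if } d(x,y)\geq D_R.\label{far}
\end{align}
Define
\[
  \varphi_i(x)=\max\Bigl\{0,\,1-\frac{d(x,U_i)}{R}\Bigr\},
  \qquad
  F_R(x)=\bigoplus_{i\in I}\varphi_i(x)\,\xi_i(x).
\]
By (ii), only finitely many coordinates of $F_R(x)$ are nonzero.

Let $x$ and $y$ be adjacent. If $\varphi_i(x)$ or $\varphi_i(y)$ is
nonzero, then one of the two points is within $R-1$ of $U_i$, so both lie
in $U_i(R)$. By (ii) this happens for at most $CR$ indices. For each of
them, \eqref{near} shows that the $i$th coordinates of $F_R(x)$ and
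$F_R(y)$ differ in norm by at most
\[
  |\varphi_i(x)-\varphi_i(y)|+\|\xi_i(x)-\xi_i(y)\|\leq 2/R .
\]
Hence $\|F_R(x)-F_R(y)\|^2\leq CR\,(2/R)^2=4C/R$. Since $d$ is a path
metric, it follows that
\begin{equation}\label{upper}
  \|F_R(x)-F_R(y)\|^2\leq\frac{4C}{R}\,d(x,y)^2\qquad(x,y\in X).
\end{equation}

Now let $d(x,y)\geq D_R$, and choose $i$ with $x\in U_i$. Then
$\varphi_i(x)=1$, and either $\varphi_i(y)=0$ or \eqref{far} applies.
Pairing the $i$th coordinate of $F_R(x)-F_R(y)$ with $\xi_i(x)$ gives
\begin{equation}\label{lower}
  \|F_R(x)-F_R(y)\|\geq
  1-\varphi_i(y)\langle\xi_i(y),\xi_i(x)\rangle\geq1/2 .
\end{equation}

Finally fix $x_0\in X$ and, as in \cite{Yu}, add up the scales:
\[
  F(x)=\bigoplus_{k\geq1}\bigl(F_{2^k}(x)-F_{2^k}(x_0)\bigr).
\]
The sum converges by \eqref{upper}, and \eqref{upper} and \eqref{lower}
give
\[
  \tfrac14\,\#\{k\geq1: D_{2^k}\leq d(x,y)\}
  \leq\|F(x)-F(y)\|^2\leq4C\,d(x,y)^2 .
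\]
The left side is a non-decreasing function of $d(x,y)$ that tends to
infinity. So $F$ is a uniform embedding.
\end{proof}

\section{Covers coming from the combinatorics of fine graphs}

Let $K$ be a hyperbolic graph, with $\delta$ as in \eqref{thin}. Fix a
vertex $o$, and call $|v|=d_K(o,v)$ the \emph{height} of a vertex $v$.
For each $v\neq o$ choose a neighbor of height $|v|-1$, its
\emph{parent}. Passing repeatedly to parents traces out a geodesic
between $v$ and $o$. We denote it by $\alpha_v$ and parametrize it by
height. If two of these geodesics share a vertex, they agree below that
vertex. The height of an edge of $\alpha_v$ is that of its higher end.

Call two edges \emph{$\ell$-linked} if they are equal or lie on a common
circuit of length at most $\ell$. We detect linking as follows.
\begin{quote}
$(*)$ Suppose that a closed path of length at most $\ell$ traverses the
edge $e$ exactly once, and that a set $W$ of vertices contains exactly
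one end of $e$. Then $e$ is $\ell$-linked to another edge of the path
that has exactly one end in $W$.
\end{quote}
Indeed, the rest of the path joins the ends of $e$, so it contains a
simple path joining them. This simple path forms a circuit with $e$, and
it passes from $W$ to the complement of $W$.

The next lemma is a version of the familiar fact that triangles in $K$
are thin in a sense finer than $d_K$; compare \cite{Dahmani} and
\cite[Section~4]{Osin}. The quadrilateral in the first case of the proof
is the one used in \cite[Section~2]{Ozawa}.

\begin{lemma}\label{triangle}
Let $\gamma$ be a path of length at most $r\in\mathbb N$ between vertices
$a$ and $b$. Every edge $e$ of $\alpha_a$ is either
\begin{enumerate}
\item $(6\delta+2)$-linked to an edge of $\alpha_b$ of the same height,
      or
\item $(4r+5\delta)$-linked to an edge of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
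We may assume that $e$ lies on neither $\alpha_b$ nor $\gamma$. Let $h$
be its height, and put $\alpha_a(t)=\alpha_b(t)=o$ for $t<0$. Since
$|b|\geq|a|-r$ and $d_K(a,b)\leq r$, condition \eqref{thin} provides, for
every integer $t\leq|a|-r$, a geodesic $\sigma_t$ of length at most
$\delta$ between $\alpha_a(t)$ and $\alpha_b(t)$. All vertices of
$\sigma_t$ have height at least $h$ if $t\geq h+\delta$, and all have
height less than $h$ if $t\leq h-1-\delta$.

Suppose first that $h+\delta\leq|a|-r$. The paths $\sigma_{h-1-\delta}$
and $\sigma_{h+\delta}$, with the segments of $\alpha_a$ and $\alpha_b$
between them, form a closed path of length at most $6\delta+2$ that
traverses $e$ once. Let $W$ be the set of vertices of height at least
$h$. Apart from $e$, the only edge of the closed path with exactly one
end in $W$ is the edge of $\alpha_b$ of height $h$. So $(*)$ gives (i).

Otherwise $s=|a|-r-2\delta$ satisfies $s\leq h-1-\delta$. The paths
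$\sigma_s$ and $\gamma$, with the segments of $\alpha_a$ and $\alpha_b$
between them, form a closed path that traverses $e$ once and has length
at most
\[
  \delta+r+(r+2\delta)+(2r+2\delta)=4r+5\delta .
\]
This time let $W=\{\alpha_a(t): h\leq t\leq|a|\}$. This set misses
$\sigma_s$, whose heights are less than $h$. It also misses $\alpha_b$,
since otherwise $\alpha_b$ would contain $e$. The only edge of $\alpha_a$
with exactly one end in $W$ is $e$. So the edge supplied by $(*)$ lies on
$\gamma$, which gives (ii).
\end{proof}

Assume now that $K$ is also fine, and that a finitely generated group
$\Gamma$ acts on it with finitely many orbits of edges. As $K$ is
connected, there are finitely many orbits of vertices. Choose
representatives $w_1,\dots,w_m$, with stabilizers $G_1,\dots,G_m$. For a
vertex $v$ in the orbit of $w_j$ let
\[
  P_v=\{g\in\Gamma: gw_j=v\}.
\]
This is a left coset of $G_j$, and $P_{gv}=gP_v$ for all $g\in\Gamma$.

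Sorting points by where their geodesics to a base point pass is the
standard way to cover a hyperbolic space \cite{Roe,Osin}. There one stops
on a prescribed sphere. Here we stop on leaving a finite set.

\begin{proposition}\label{cover}
There is a constant $C$ such that for every integer $R\geq1$ there are a
number $T\geq0$ and a cover $(U_v)$ of $\Gamma$, indexed by the vertices
of $K$, for which
\begin{enumerate}
\item $U_v\subset P_v(T)$ for every $v$;
\item every ball $B(x,R)$ in $\Gamma$ meets $U_v$ for at most $CR$
      vertices $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $K$ is fine and has finitely many orbits of edges, there is an $M$
such that each edge is $(6\delta+2)$-linked to at most $M$ edges. Choose
an integer $\lambda\geq1$ with $|go|\leq\lambda$ for each of the finitely
many generators $g$ of $\Gamma$. Given $R$, put $r=\lambda R$, so that
$|go|\leq r$ for all $g\in B(1,R)$.

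Let $E$ be the set of edges that are $(4r+5\delta)$-linked to an edge of
$\alpha_{go}$ for some $g\in B(1,R)$. Let $A$ consist of $o$ and the ends
of the edges in $E$. By fineness $A$ is finite, and its vertices have
height at most $5r+5\delta$.

For $y\in\Gamma$, start at $yo$ and descend $\alpha_{yo}$ for as long as
the next edge belongs to $yE$. Let $v(y)$ be the vertex at which we stop,
and put
\[
  U_v=\{y\in\Gamma: v(y)=v\}.
\]
By construction $v(y)\in yA$. So for $y\in U_v$ we have
\[
  d(y,P_v)=d(1,P_{y^{-1}v})\leq\max_{w\in A}d(1,P_w).
\]
Taking this maximum as $T$ proves (i).

For (ii), let $y\in B(x,R)$ and suppose that $v=v(y)$ is not $o$. Let $e$
be the edge from $v$ to its parent, so that $e\notin yE$. Put
$g=y^{-1}x\in B(1,R)$. The translate $\gamma=y\alpha_{go}$ joins $yo$ to
$xo$ and has length at most $r$, and every edge that is
$(4r+5\delta)$-linked to an edge of $\gamma$ belongs to $yE$. Therefore
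the second alternative of Lemma~\ref{triangle}, applied with $a=yo$ and
$b=xo$, is excluded. It follows that $e$ is $(6\delta+2)$-linked to the
edge of $\alpha_{xo}$ of height $|v|$. Moreover $v\in yA$ gives
\[
  |v|\geq|yo|-(5r+5\delta)\geq|xo|-(6r+5\delta).
\]
For fixed $x$ there are thus at most $6r+5\delta+1$ possibilities for
this edge of $\alpha_{xo}$, and for each of them at most $M$
possibilities for $e$. The edge $e$ determines its higher end $v$.
Counting also $v=o$, we see that $B(x,R)$ meets $U_v$ for at most
$1+M(6r+5\delta+1)$ vertices $v$. So (ii) holds with
$C=1+M(6\lambda+5\delta+1)$.
\end{proof}

\section{Relatively hyperbolic groups}

\begin{theorem}\label{main}
Suppose that the finitely generated group $\Gamma$ is hyperbolic relative
to subgroups $H_1,\dots,H_n$. For $\Gamma$ to embed uniformly in Hilbert
space it is necessary and sufficient that all of $H_1,\dots,H_n$ do.
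\end{theorem}

\begin{proof}
A uniform embedding of $\Gamma$ restricts to one of each $H_i$.
Conversely, suppose that the $H_i$ are uniformly embeddable, and let
$\Gamma$ act on a graph $K$ as in Definition~\ref{relhyp}. Each of the
stabilizers $G_1,\dots,G_m$ is finite or conjugate to some $H_i$, and so
is uniformly embeddable. Each coset $P_v$ is isometric to one of these
finitely many groups, so the family $\PP=(P_v)$ is equi-uniformly
embeddable. By Proposition~\ref{cover}, Theorem~\ref{gluing} applies to
the Cayley graph of $\Gamma$.
\end{proof}

\begin{remark}
We never used that edge stabilizers are finite. So a finitely generated
group acting on a fine hyperbolic graph, with finitely many orbits of
edges, is uniformly embeddable as soon as its vertex stabilizers are.
Since trees are fine, this includes the finitely generated case of the
theorems on amalgams and HNN extensions in \cite{DG03}.
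\end{remark}

\begin{remark}\label{exact}
The same cover gives Ozawa's theorem \cite{Ozawa} that $\Gamma$ is exact
if the $H_i$ are. By Tu \cite{Tu}, a discrete metric space of bounded
geometry has Property~$A$ if and only if, for all $\ell,\eps>0$, it
admits a map $\xi$ to the unit sphere of a Hilbert space such that
$\|\xi(x)-\xi(y)\|\leq\eps$ when $d(x,y)\leq\ell$, and
$\xi(x)\perp\xi(y)$ when $d(x,y)$ exceeds some bound. In the proof of
Theorem~\ref{gluing}, replace $\Exp(\eps f_i)$ on the coset $P_i$ by a
translate of such a map for the relevant $G_j$, with $\ell=1+2L$ and
$\eps=1/R$. Then \eqref{near} still holds, and the inner product in
\eqref{far} vanishes for large $D_R$. Since $\|F_R(x)\|\geq1$, the map
$x\mapsto F_R(x)/\|F_R(x)\|$ also satisfies \eqref{upper}, and it sends
points at distance at least $D_R$ to orthogonal vectors. Letting $R$ tend
to infinity shows that $\Gamma$ has Property~$A$.
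\end{remark}

\begin{thebibliography}{99}

\bibitem{Bartels}
A.~Bartels, \emph{Coarse flow spaces for relatively hyperbolic groups},
Compos. Math. \textbf{153} (2017), 745--779.

\bibitem{Bowditch}
B.~H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra
Comput. \textbf{22} (2012), 1250016.

\bibitem{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive
curvature}, Springer, 1999.

\bibitem{DG03}
M.~Dadarlat and E.~Guentner, \emph{Constructions preserving Hilbert space
uniform embeddability of discrete groups}, Trans. Amer. Math. Soc.
\textbf{355} (2003), 3253--3275.

\bibitem{DG}
M.~Dadarlat and E.~Guentner, \emph{Uniform embeddability of relatively
hyperbolic groups}, J. Reine Angew. Math. \textbf{612} (2007), 1--15;
arXiv:math/0501495.

\bibitem{Dahmani}
F.~Dahmani, \emph{Les groupes relativement hyperboliques et leurs bords},
Ph.D. thesis, Strasbourg, 2003.

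\bibitem{Dran}
A.~Dranishnikov, \emph{Groups with a polynomial dimension growth}, Geom.
Dedicata \textbf{119} (2006), 1--15.

\bibitem{Gromov}
M.~Gromov, \emph{Asymptotic invariants of infinite groups}, Geometric
group theory, Vol.~2, London Math. Soc. Lecture Note Ser. \textbf{182},
Cambridge Univ. Press, 1993.

\bibitem{Hruska}
G.~C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity
for countable groups}, Algebr. Geom. Topol. \textbf{10} (2010),
1807--1856.

\bibitem{Hume}
D.~Hume, \emph{Direct embeddings of relatively hyperbolic groups with
optimal $\ell^p$ compression exponent}, J. Reine Angew. Math.
\textbf{703} (2015), 147--172.

\bibitem{NR}
A.~Nicas and D.~Rosenthal, \emph{Finitely $\mathcal F$-amenable actions
and decomposition complexity of groups}, arXiv:1804.09207.

\bibitem{Osin}
D.~Osin, \emph{Asymptotic dimension of relatively hyperbolic groups},
Int. Math. Res. Not. (2005), no.~35, 2143--2161.

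\bibitem{Ozawa-char}
N.~Ozawa, \emph{Amenable actions and exactness for discrete groups},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000), 691--695.

\bibitem{Ozawa}
N.~Ozawa, \emph{Boundary amenability of relatively hyperbolic groups},
Topology Appl. \textbf{153} (2006), 2624--2630.

\bibitem{RR}
D.~A. Ramras and B.~W. Ramsey, \emph{Extending properties to relatively
hyperbolic groups}, arXiv:1410.0060.

\bibitem{Roe}
J.~Roe, \emph{Hyperbolic groups have finite asymptotic dimension}, Proc.
Amer. Math. Soc. \textbf{133} (2005), 2489--2490.

\bibitem{Schoenberg}
I.~J. Schoenberg, \emph{Metric spaces and positive definite functions},
Trans. Amer. Math. Soc. \textbf{44} (1938), 522--536.

\bibitem{STY}
G.~Skandalis, J.-L. Tu and G.~Yu, \emph{The coarse Baum--Connes
conjecture and groupoids}, Topology \textbf{41} (2002), 807--834.

\bibitem{Tu}
J.-L. Tu, \emph{Remarks on Yu's ``property A'' for discrete metric spaces
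and groups}, Bull. Soc. Math. France \textbf{129} (2001), 115--139.

\bibitem{Yu}
G.~Yu, \emph{The coarse Baum--Connes conjecture for spaces which admit a
uniform embedding into Hilbert space}, Invent. Math. \textbf{139} (2000),
201--240.

\end{thebibliography}

\end{document}
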